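\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ccE}{\mathscr E}
\newcommand{\id}{\operatorname{id}}
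\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\II}{\mathrm{II}}

\title[Large surface tension]{A short proof of the large surface tension limit for the free boundary Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Disconzi and Ebin showed that the three-dimensional free boundary Euler equations with surface tension have a unique local solution in $H^s$, $s>7/2$, and that the motion of an initially spherical drop converges to the Euler flow in the fixed ball as the surface tension tends to infinity. We give a short proof of both statements. The equations are rewritten as an ordinary differential equation for the flow map, coupled to an oscillator on the boundary, and one estimate yields both existence and convergence. The proof also gives a rate of convergence and removes one hypothesis on the initial data.
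\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A drop of incompressible inviscid liquid, which fills a bounded domain $\Om\subset\RR^3$ at time zero and moves under its own surface tension, obeys
\begin{equation}\label{free}
\begin{cases}
\ddot\eta=-\nabla p\circ\eta & \text{in }\Om,\\
\dive u=0 & \text{in }\Om(t),\\
p=\kappa\cA & \text{on }\partial\Om(t),\\
\eta(0)=\id,\quad \dot\eta(0)=u_0.
\end{cases}
\end{equation}
Here $\eta(t)$ is the flow map, $\Om(t)=\eta(t)(\Om)$, $u=\dot\eta\circ\eta^{-1}$ is the velocity, $p$ is the pressure, and $\kappa>0$ is the coefficient of surface tension. The mean curvature $\cA$ is the sum of the principal curvatures, taken positive on the boundary of a ball. For large $\kappa$ a spherical drop should behave as if it had a rigid wall. Its motion should then be close to the curve $\zeta(t)$ of diffeomorphisms of $\Om$ solving
\begin{equation}\label{fixed}
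\ddot\zeta=-\nabla\pi\circ\zeta,\qquad \dive(\dot\zeta\circ\zeta^{-1})=0,\qquad \zeta(0)=\id,\quad\dot\zeta(0)=\vartheta_0 .
\end{equation}
Disconzi and Ebin \cite{DE} proved that \eqref{free} is locally solvable and that this limit holds. Our purpose is to give a simpler proof of their theorem.

The statement needs some definitions. Write $\Ga=\partial\Om$. Let $\cE^s_\mu$ be the set of volume preserving $H^s$ embeddings of $\Om$ into $\RR^3$ with $H^s$ inverse, and let $\cD^s_\mu$ consist of those with image $\Om$. If $\delta_0$ is small and $\|h\|_{H^{s+2}(\Ga)}<\delta_0$, the implicit function theorem gives a unique small solution $f=\varphi(h)\in H^{s+5/2}(\Om)$ of
\[
\det(I+D^2f)=1\ \text{ in }\Om,\qquad f=h\ \text{ on }\Ga,
\]
because the linearization at zero is the Dirichlet problem. Following \cite{DE}, put
\[
\ccE^s_\mu=\{(\id+\nabla\varphi(h))\circ\beta:\ \beta\in\cD^s_\mu,\ \|h\|_{H^{s+2}(\Ga)}<\delta_0\}.
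\]
By a \emph{solution} of \eqref{free} we always mean one for which, on compact time intervals,
\begin{equation}\label{class}
\eta\in C^0_t\cE^s_\mu,\quad \dot\eta\in L^\infty_tH^s(\Om),\quad \ddot\eta\in L^\infty_tH^{s-3/2}(\Om),\quad p\in L^\infty_tH^{s-1/2}(\Om(t)).
\end{equation}

\begin{theorem}\label{main}
Let $s>7/2$ be real and let $\Om\subset\RR^3$ be a bounded domain with smooth boundary.

1) Let $\kappa>0$ and let $u_0\in H^s(\Om,\RR^3)$ be divergence free. Then \eqref{free} has a unique solution on some interval $[0,T_\kappa)$. The bounds \eqref{class} hold on this whole interval, and $\eta(t)\in\ccE^s_\mu$ for each $t$ in it.

2) Suppose that $\Ga$ has constant mean curvature. Let $u_{0\kappa}$ be divergence free fields which converge in $H^s$, as $\kappa\to\infty$, to a divergence free field $\vartheta_0$ tangent to $\Ga$. Let $\zeta\in C^1([0,T],\cD^s_\mu)$ solve \eqref{fixed}, and let $\eta_\kappa$ be the solution of \eqref{free} with initial velocity $u_{0\kappa}$, on its maximal interval $[0,T_\kappa)$. If $T$ is small, depending only on $\Om$, $s$ and $\|\vartheta_0\|_s$, then for all large $\kappa$ we have $T_\kappa>T$ and
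\begin{equation}\label{rate}
\sup_{0\le t\le T}\big(\|\eta_\kappa-\zeta\|_s+\|\dot\eta_\kappa-\dot\zeta\|_s\big)\le C\big(\|u_{0\kappa}-\vartheta_0\|_s+\kappa^{-1/2}\big),
\end{equation}
with $C$ independent of $\kappa$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{DE}. There the gradient part of $u_{0\kappa}$ is also assumed to be $O(\kappa^{-1/2})$ in $H^s$, and no rate is stated. The solution $\zeta$ exists by \cite{EM}.
\end{remark}

The idea of the proof is as follows. The velocity is determined by its vorticity, which is carried by the flow, and by a function $c$ on $\Ga$, which is essentially the time derivative of the curvature. The resulting equation $\dot\eta=U(\eta,c)$ loses no derivatives, and for the ball it reduces to \eqref{fixed} when $c=0$. We split the pressure into the part that would keep $c$ constant and a harmonic remainder with boundary value $b$. Then
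\[
\dot b=\kappa c+\cdots,\qquad \dot c=-A_\eta b+\cdots,
\]
where $A_\eta$ is a positive operator of order three. In norms defined by powers of $A_\eta$ the leading part is unitary, and the other terms are bounded. For the ball, $c$ stays small if it is small initially, so \eqref{rate} is just Lipschitz dependence for an ordinary differential equation. Elliptic theory is needed only in the smooth domain $\Om$. There is no pseudo-differential calculus, commutator estimate or smoothing of the equations.

We now describe earlier work and what we take from it. For $\kappa=0$, the problem is ill-posed in general \cite{E87} and well-posed under the Taylor sign condition \cite{Lin}. For $\kappa>0$, Beyer and G\"unther \cite{BG} treated irrotational drops. Flows with vorticity were treated by Schweizer \cite{Sch}, Coutand and Shkoller \cite{CS}, and Shatah and Zeng \cite{SZ1,SZ2}. The limit $\kappa\to\infty$ was established in \cite{DE2} in two dimensions and in \cite{DE} in three. It is modelled on Ebin's theory of strong constraining forces \cite{E77}.

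The closest precursor of our formulation is \cite{SZ1,SZ2}. Using the curvature and the vorticity as unknowns, modifying the curvature by a lower order term to gain invertibility, and building energies from the product of the surface Laplacian and the Dirichlet--Neumann operator are ideas of Shatah and Zeng. The smooth dependence of pulled-back operators on $\eta$ goes back to Ebin and Marsden \cite{EM}. Weber's formula and the cancellation in lemma \ref{weber} were used for the Euler equations without boundary by Constantin \cite{Con} and by Pooley and Robinson \cite{PR}. Freezing coefficients in time-dependent norms is Kato's method \cite{K70}. Our splitting of the pressure replaces the integration by parts in time which gains a factor $\kappa^{-1/2}$ in \cite{DE}. The uniqueness proof uses a relative energy, in the spirit of Fischer and Hensel \cite{FH}. What we add is a way of combining these ideas in Lagrangian coordinates so that one estimate suffices. No existence theorem or a priori estimate for \eqref{free} is assumed.

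\begin{notation}
The norms of $H^r(\Om)$ and $H^r(\Ga)$ are $\|\cdot\|_r$ and $\|\cdot\|_{r,\partial}$. We write $H^r_*$ for the functions in $H^r(\Ga)$ with mean zero, and $Z^r=H^r(\Ga)/\RR$, whose norm is also written $\|\cdot\|_{r,\partial}$. The pairing $\langle f,g\rangle=\int_\Ga fg\,dS$ makes $Z^{-r}$ the dual of $H^r_*$. The outer normal and the mean curvature of $\Ga$ are $\nu$ and $\cA_0$. Restrictions to $\Ga$ and passage to classes modulo constants are not indicated.
\end{notation}

\subsection{Organization of the paper}
Section \ref{aux} lists the standard facts we use. Section \ref{geom} introduces the operators attached to an embedding, and section \ref{space} gives a criterion for membership in $\ccE^s_\mu$. The new system is set up in section \ref{system} and solved in section \ref{analysis}. Sections \ref{exist} and \ref{conv} prove the two parts of theorem \ref{main}.

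\section{Auxiliary results}\label{aux}

Besides the trace, embedding and interpolation theorems, we use the following facts.

\emph{Products} \cite{Tay}. If $a>3/2$, multiplication by a function in $H^a(\Om)$ is bounded on $H^r(\Om)$ for $0\le r\le a$. If $a>1$, multiplication by a function in $H^a(\Ga)$ is bounded on $H^r(\Ga)$ for $|r|\le a$. Composition on the left with a smooth function is a smooth map of these algebras.

\emph{Changes of variable} \cite{IKT}. Fix an extension operator $\Ext:H^r(\Om)\to H^r(\RR^3)$, bounded for $0\le r\le s$. Let $\cU$ be a small open ball about $\id$ in $H^s(\Om,\RR^3)$. For $\eta\in\cU$, the map $\id+\Ext(\eta-\id)$ is a diffeomorphism of $\RR^3$ which, like its inverse, differs from $\id$ by an element of $H^s$. Composition with it or its inverse is bounded on $H^r$ for $0\le r\le s$, uniformly in $\eta$.

\emph{Elliptic theory} \cite{Tay}. We use Sobolev regularity for the Dirichlet and Neumann problems in $\Om$ and for the Laplacian of $\Ga$. Let $P$ be the $L^2$-orthogonal projection onto divergence free fields tangent to $\Ga$, and let $Q=I-P$ be the projection onto gradients. Both are bounded on $H^r$, $r\ge0$. If $X\in L^2$ and $\curl X\in H^{r-1}$, $r\geq1$, then $PX\in H^r$ and
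\begin{equation}\label{divcurl}
\|PX\|_r\le C(\|X\|_0+\|\curl X\|_{r-1}).
\end{equation}

\emph{The Heinz inequality} \cite{Hz,K52}. Let $|\cdot|_1$, $|\cdot|_2$ be equivalent Hilbert norms on a space. Let $S_i$ be positive, invertible and self-adjoint for $|\cdot|_i$, and suppose that $S_1$ and $S_2$ have the same domain. If $|f|_2\le\mu|f|_1$ and $|S_2f|_2\le\mu|S_1f|_1$, then for $0\le\theta\le1$ the powers $S_i^\theta$ have the same domain and $|S_2^\theta f|_2\le\mu|S_1^\theta f|_1$.

\begin{lemma}\label{weber}
For $r\in\{s-\frac32,s\}$ we have $\|P(D\xi^TV)\|_r\le C\|\xi\|_s\|V\|_r$.
\end{lemma}

\begin{proof}
For $r=s-\frac32$ this is the product rule. For $r=s$, apply \eqref{divcurl} and note that $\curl(D\xi^TV)=\sum_k\nabla V^k\times\nabla\xi^k\in H^{s-1}$.
\end{proof}

We shall meet finitely many families of operators that depend smoothly on $\eta\in\cU$, and finitely many Sobolev exponents. We shrink $\cU$ without comment so that each family is bounded and Lipschitz. If a family is invertible at $\eta=\id$, we also arrange that it has a smooth, bounded and Lipschitz inverse on $\cU$.

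\section{Geometry of the boundary and recovery of the velocity}\label{geom}

For $\eta\in\cU$, a subscript $\eta$ marks an object on $\eta(\Om)$ or $\eta(\Ga)$ pulled back by $\eta$. Thus $\nabla_\eta=(D\eta)^{-T}\nabla$ and $\dive_\eta V=\tr(DV(D\eta)^{-1})$. On the boundary we have the tangential gradient $\nabla^\Ga_\eta$, with values in $\RR^3$, the Laplacian $\Delta^\Ga_\eta$, the outer normal $N_\eta$, the second fundamental form $\II_\eta$, the mean curvature $\cA(\eta)$ and the area element $J_\eta\,dS$. Put $n_\eta=J_\eta N_\eta$.

The induced metric, $N_\eta$ and $J_\eta$ are smooth functions of the tangential derivatives $\partial\eta$, so they lie in $H^{s-3/2}(\Ga)$. In local coordinates $\cA(\eta)=\alpha^{ij}(\partial\eta)\cdot\partial_{ij}\eta$ with smooth $\alpha^{ij}$. Since $s>7/2$, the space $H^{s-5/2}(\Ga)$ is an algebra, and $\cA(\eta)$ and $|\II_\eta|^2$ are smooth functions of $\eta$ with values in it. Moreover,
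\begin{equation}\label{structure}
\begin{gathered}
\text{$\cA'(\eta)V$ and $\cA''(\eta)(U,V)$ are linear combinations of $\partial V$ and $\partial^2V$,}\\
\text{with coefficients in $H^{s-5/2}(\Ga)$ depending smoothly on $\eta,U\in H^s(\Om)$.}
\end{gathered}
\end{equation}
In particular both expressions are bounded from $V\in H^r(\Om)$ to $H^{r-5/2}(\Ga)$ for $r\in\{s-\frac32,s\}$. The classical first variation formula is
\begin{equation}\label{variation}
\cA'(\eta)V=-(\Delta^\Ga_\eta+|\II_\eta|^2)(V\cdot N_\eta)+V\cdot\nabla^\Ga_\eta\cA(\eta).
\end{equation}
It extends from smooth data to $(\eta,V)\in\cU\times H^{s-3/2}$, since both sides are continuous with values in $H^{s-4}(\Ga)$.

The operator $-(\Delta^\Ga+|\II|^2)$ need not be positive, so we correct it by a finite rank term. Choose $\phi_1,\dots,\phi_\ell\in C^\infty(\RR^3)$ and a number $\chi$, to be used in section \ref{system}, in one of two ways.
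\begin{itemize}
\item[(G)] \emph{The general case.} The $\phi_j|_\Ga$ are large multiples of an orthonormal basis of the eigenfunctions of $-(\Delta^\Ga+|\II|^2)$ with nonpositive eigenvalue, and $\chi=1$.
\item[(B)] \emph{The ball.} If $\Om$ is a ball centered at the origin, $\int_\Om u_0=0$ and $\kappa\ge1$, we may instead take $\phi_j(x)=x^j$, $j=1,2,3$, and $\chi=0$.
\end{itemize}
Define
\begin{align*}
L_\eta f&=-(\Delta^\Ga_\eta+|\II_\eta|^2)(f/J_\eta)+\textstyle\sum_j\langle f,\phi_j\circ\eta\rangle\,\phi_j\circ\eta,\\
\cK_\eta V&=\textstyle\sum_j\langle V\cdot n_\eta,\phi_j\circ\eta\rangle\,\phi_j\circ\eta-V\cdot\nabla^\Ga\cA_0,\\
\cB_\eta V&=\cA'(\eta)V+\cK_\eta V.
\end{align*}
Note that $\cK_\eta$ maps $H^s(\Om)$ to $H^{s-1/2}(\Ga)$. By \eqref{variation},
\begin{equation}\label{B}
\cB_\eta V=L_\eta(V\cdot n_\eta)+V\cdot\big(\nabla^\Ga_\eta\cA(\eta)-\nabla^\Ga\cA_0\big),\qquad\text{so}\quad \cB_{\id}V=L_{\id}(V\cdot\nu).
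\end{equation}
Let $\cH_\eta b$ be the solution of $\dive_\eta\nabla_\eta\cH_\eta b=0$ with boundary value $b$. By perturbation of the Dirichlet problem, $\cH_\eta:H^r(\Ga)\to H^{r+1/2}(\Om)$ is smooth in $\eta$ for $2\le r\le s-1$. Finally set
\[
\cN_\eta b=n_\eta\cdot\nabla_\eta\cH_\eta b,\qquad A_\eta=L_\eta\cN_\eta,\qquad
\cT_\eta V=\big(P(D\eta^TV),\ \dive_\eta V,\ \cB_\eta V\big),
\]
and $Y^r=PH^r(\Om)\times H^{r-1}(\Om)\times Z^{r-5/2}$.

\begin{lemma}\label{iso}
The following maps are isomorphisms that depend smoothly on $\eta\in\cU$:
\begin{itemize}
\item[(i)] $L_\eta:H^r_*\to Z^{r-2}$, for $1\le r\le s-2$;
\item[(ii)] $\cN_\eta:Z^r\to H^{r-1}_*$, for $2\le r\le s-1$;
\item[(iii)] $\cT_\eta:H^r(\Om,\RR^3)\to Y^r$, for $r\in\{s-\frac32,s\}$.
\end{itemize}
At $\eta=\id$, (iii) also holds for $r=s+\frac32$. The operators $L_\eta$ and $\cN_\eta$ are symmetric and positive for $\langle\cdot,\cdot\rangle$, and $\langle L_\eta f,f\rangle\ge C^{-1}\|f\|_{1,\partial}^2$ on $H^1_*$.
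\end{lemma}

\begin{proof}
Boundedness and smoothness follow from the product rules, with $\Delta^\Ga_\eta$ written in divergence form, together with \eqref{structure} and lemma \ref{weber}. Integration by parts on $\eta(\Ga)$ shows that $L_\eta$ is symmetric. By Green's formula, $\langle\cN_\eta b,b'\rangle$ is the Dirichlet inner product on $\eta(\Om)$ of the harmonic extensions. Hence $\cN_\eta$ is symmetric and positive, and its values have mean zero. It remains to prove coercivity and invertibility at $\eta=\id$.

In case (G), $L_{\id}$ is coercive by construction. On a sphere of radius $a$, the operator $-(\Delta^\Ga+|\II|^2)$ has the eigenvalue $(l-1)(l+2)/a^2$ on spherical harmonics of degree $l$, and the $x^j$ span those of degree one. So $L_{\id}$ is coercive on $H^1_*$ in case (B) too. The Lax--Milgram lemma and elliptic regularity give (i) at $\id$ for every $r\ge1$. Statement (ii) at $\id$ is the solvability of the Neumann problem.

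For (iii), we have $\cT_{\id}V=(PV,\dive V,L_{\id}(V\cdot\nu))$, and we prescribe the three components. The second fixes the mean of $V\cdot\nu$. By (i), the third then fixes $V\cdot\nu\in H^{r-1/2}(\Ga)$. These are compatible Neumann data, which determine $QV\in H^r$, and the first component is $PV$.
\end{proof}

Since $D\eta^T\nabla_\eta=\nabla$, formula \eqref{B} gives, for $b\in Z^{s-1}$,
\begin{equation}\label{TH}
\cT_\eta\nabla_\eta\cH_\eta b=\Big(0,\ 0,\ A_\eta b+\nabla_\eta\cH_\eta b\cdot\big(\nabla^\Ga_\eta\cA(\eta)-\nabla^\Ga\cA_0\big)\Big).
\end{equation}
The next lemma provides the other part of the pressure. A prime on $\cT_\eta$ or $q_\eta$ denotes the derivative in $\eta$, with the direction in square brackets.

\begin{lemma}\label{q}
There is a bounded bilinear map
\[
q_\eta:H^s(\Om,\RR^3)\times H^{s-3/2}(\Om,\RR^3)\to H^{s-1/2}(\Om)/\RR,
\]
smooth in $\eta$ and symmetric on $H^s\times H^s$, such that $\cT_\eta\nabla_\eta q_\eta(U,U)=\cT_\eta'[U]U$.
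\end{lemma}

\begin{proof}
Let $\cS_\eta(U,V)=\frac12(\cT'_\eta[U]V+\cT'_\eta[V]U)$. Its first component is $\frac12P\nabla(U\cdot V)=0$. Its second is $-\tr(DU(D\eta)^{-1}DV(D\eta)^{-1})$. Its third is $\cA''(\eta)(U,V)$ plus terms from $\cK_\eta$, in which $\partial V$ occurs only under an integral sign. By \eqref{structure}, $\cS_\eta$ is bounded from $H^s\times H^{s-3/2}$ to $Y^{s-3/2}$ and smooth in $\eta$. Because its first component vanishes, $D\eta^T\cT_\eta^{-1}\cS_\eta(U,V)\in H^{s-3/2}$ is a gradient. Let $q_\eta(U,V)$ be its potential.
\end{proof}

\section{The space $\ccE^s_\mu$}\label{space}

An embedding near $\id$ lies in $\ccE^s_\mu$ once its curvature is controlled. The factorization is a local form of Brenier's polar factorization \cite{Br}.

\begin{proposition}\label{decomp}
For each $\delta>0$ there is $\delta'>0$ with the following property. If $\det D\eta=1$ and
\[
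\|\eta-\id\|_s+\|\cA(\eta)-\cA_0\|_{Z^{s-1}}<\delta',
\]
then $\eta=(\id+\nabla f)\circ\beta$ with $\beta\in\cD^s_\mu$ and $\|f\|_{s+5/2}<\delta$. In particular $\eta\in\ccE^s_\mu$ if $\delta$ is small.
\end{proposition}

\begin{proof}
Let $d$ be the signed distance to $\Ga$. By lemma \ref{weber}, the map
\[
(\beta,\eta)\mapsto\big(P(D\beta^T(\beta-\eta)),\ \det D\beta-1,\ d\circ\beta\big)\in PH^s\times H^{s-1}\times Z^{s-1/2}
\]
is smooth near $(\id,\id)$ in $H^s\times H^s$. Its derivative in $\beta$ at that point is $V\mapsto(PV,\dive V,V\cdot\nu)$, an isomorphism by the argument for lemma \ref{iso}(iii). So the map has a zero $\beta$ with $\|\beta-\id\|_s\le C\delta'$. This $\beta$ sends $\Ga$ onto a level surface of $d$ and preserves volume. The level must therefore be zero, and $\beta\in\cD^s_\mu$. Also $D\beta^T(\eta-\beta)$ is a gradient, which means that $\eta-\beta=\nabla f\circ\beta$ for some $f$ with mean zero.

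Let $\gamma=\id+\nabla f=\eta\circ\beta^{-1}$. Then $\|\gamma-\id\|_s\le C\delta'$ and $\det D\gamma=1$. Since
\[
\cA(\gamma)-\cA_0=\big[(\cA(\eta)-\cA_0)+(\cA_0-\cA_0\circ\beta)\big]\circ\beta^{-1},
\]
we also have $\|\cA(\gamma)-\cA_0\|_{Z^{s-1}}\le C\delta'$. Consider
\[
\Psi(\xi)=\big(P(\xi-\id),\ \det D\xi-1,\ \cA(\xi)-\cA_0+\cK_{\id}(\xi-\id)\big).
\]
For both $r=s$ and $r=s+\frac32$, this is a smooth map from a neighborhood of $\id$ in $H^r$ to $Y^r$, with invertible derivative $\cT_{\id}$. The bounds above show that $\Psi(\gamma)$ is $O(\delta')$ in $Y^{s+3/2}$. Hence $\Psi(\xi)=\Psi(\gamma)$ for some $\xi$ with $\|\xi-\id\|_{s+3/2}\le C\delta'$, and local injectivity in $H^s$ gives $\xi=\gamma$. Thus $\|f\|_{s+5/2}\le C\delta'$. If this is small, then $f=\varphi(f|_\Ga)$ by the definition of $\varphi$.
\end{proof}

\section{A new system of equations}\label{system}

If $\ddot\eta=-\nabla p\circ\eta$, then $\partial_t(D\eta^T\dot\eta)=\nabla(\frac12|\dot\eta|^2-p\circ\eta)$. This gives Weber's formula
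\begin{equation}\label{Weber}
P(D\eta^T\dot\eta)=Pu_0 .
\end{equation}
So a solution of \eqref{free} satisfies $\cT_\eta\dot\eta=(Pu_0,0,c)$ with $c=\cB_\eta\dot\eta$. We take $c$ as an unknown and look for the pressure in the form $p\circ\eta=q_\eta(\dot\eta,\dot\eta)+\cH_\eta b$.

Let $X^r=Z^{r-1}\times Z^{r-5/2}$. For $\eta\in\cU$ and $z=(b,c)\in X^s$ define, in this order,
\begin{align*}
U&=\cT_\eta^{-1}(Pu_0,0,c)&&\in H^s(\Om),\\
q&=q_\eta(U,U)&&\in H^{s-1/2}(\Om)/\RR,\\
R&=\nabla_\eta\cH_\eta b\cdot\big(\kappa^{-1}\nabla^\Ga_\eta(b+q)-\nabla^\Ga\cA_0\big)&&\in H^{s-2}(\Ga),\\
W&=-\nabla_\eta q-\cT_\eta^{-1}(0,0,A_\eta b+R)&&\in H^{s-3/2}(\Om),\\
S&=q_\eta'[U](U,U)+2q_\eta(U,W)&&\in H^{s-1/2}(\Om)/\RR .
\end{align*}
These are continuous functions of $(\eta,z)$ with values in the spaces shown. It will turn out that $W=\ddot\eta$ and $S=\dot q$. The new system is
\begin{equation}\label{new}
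\dot\eta=U,\qquad \dot b=\kappa c-S-\chi\kappa\cK_\eta U,\qquad \dot c=-A_\eta b-R,
\end{equation}
with the initial conditions
\begin{equation}\label{data}
\eta(0)=\id,\qquad b(0)=\kappa\cA_0-q_{\id}(u_0,u_0),\qquad c(0)=L_{\id}(u_0\cdot\nu).
\end{equation}
The term $F=(-S-\chi\kappa\cK_\eta U,\,-R)$ belongs to $X^s$, so it loses no derivatives.

Fix $\si\in(\frac72,s)$. The constructions of section \ref{geom} and of this section are also valid with $\si$ in place of $s$, and we take $\cU$ inside the corresponding ball of $H^\si$. We call $(\eta,z)$ a solution of \eqref{new} on $[0,T]$ if $\eta(t)\in\cU$, $z$ is bounded in $X^s$, and the equations hold with
\[
\eta\in C^1([0,T],H^\si),\qquad z\in C^0([0,T],X^\si)\cap C^1([0,T],X^{\si-3/2}).
\]

\begin{proposition}\label{consistent}
If $(\eta,z)$ solves \eqref{new}--\eqref{data}, then $\eta$ is a solution of \eqref{free}, and
\begin{equation}\label{curv}
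\kappa\cA(\eta)=b+q\quad\text{modulo constants.}
\end{equation}
\end{proposition}

\begin{proof}
Since $\cT_{\id}u_0=(Pu_0,0,c(0))$, we have $\dot\eta(0)=u_0$. Since $\dive_\eta\dot\eta=0$, we have $\det D\eta=1$. By lemma \ref{iso}(iii), $U\in C^0_tH^\si\cap C^1_tH^{\si-3/2}$. Differentiating $\cT_\eta U=(Pu_0,0,c)$ and using lemma \ref{q}, we find
\[
\cT_\eta(\dot U+\nabla_\eta q)=(0,0,\dot c),
\]
that is, $\ddot\eta=W$. The identity $q_\eta(U_1,U_1)-q_\eta(U_2,U_2)=q_\eta(U_1+U_2,U_1-U_2)$ allows us to differentiate $q$, and gives $\dot q=S$. Also $\partial_t\cA(\eta)=c-\cK_\eta U$. Therefore \eqref{new} and \eqref{data} imply, modulo constants,
\begin{equation}\label{k}
b+q=\kappa(\cA(\eta)+k),\qquad\text{where}\quad k=(1-\chi)\int_0^t\cK_\eta U\,dt' .
\end{equation}
Substituting this in $R$ and using \eqref{TH}, we get
\begin{equation}\label{acc}
\ddot\eta=-\nabla_\eta(q+\cH_\eta b)-\cT_\eta^{-1}\big(0,0,\nabla_\eta\cH_\eta b\cdot\nabla^\Ga_\eta k\big).
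\end{equation}

In case (G), $k=0$ by definition. In case (B), let $m=\int_\Om\dot\eta$ be the momentum. The divergence theorem gives $\langle U\cdot n_\eta,\eta^j\rangle=m^j$, so $\dot k=m\cdot\eta$. Every closed surface satisfies $\int_\Ga n_\eta\,dS=\int_\Ga\cA(\eta)n_\eta\,dS=0$. By \eqref{k}, it follows that
\[
\int_\Om\nabla_\eta(q+\cH_\eta b)=\int_\Ga(q+b)\,n_\eta\,dS=\kappa\int_\Ga k\,n_\eta\,dS .
\]
Integrating \eqref{acc} over $\Om$, we obtain $|\dot m|\le C\|k\|_{s-1,\partial}$, while $\|\dot k\|_{s-1,\partial}\le C|m|$. Both $m$ and $k$ vanish at $t=0$, so they vanish identically.

Thus $k=0$ in both cases, which proves \eqref{curv}. Define $p\circ\eta=q+\cH_\eta b$, choosing the additive constant so that the boundary value is $\kappa\cA(\eta)$. Then \eqref{acc} is the equation of motion. As $z$ is bounded in $X^s$, the functions $U$, $W$ and $p\circ\eta$ are bounded in $H^s$, $H^{s-3/2}$ and $H^{s-1/2}$. This gives \eqref{class}.
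\end{proof}

\section{Analysis of the new system}\label{analysis}

By lemma \ref{iso}, $A_\eta:Z^r\to Z^{r-3}$ is an isomorphism for $2\le r\le s-1$, and it is Lipschitz in $\eta$. Give $Z^{-1}$ the inner product $(f,g)_\eta=\langle f,L_\eta^{-1}g\rangle$, with norm $|\cdot|_{-1,\eta}$. For $f,g\in Z^2$,
\[
(f,A_\eta g)_\eta=\langle f,\cN_\eta g\rangle .
\]
So $A_\eta$, with domain $Z^2$, is symmetric, positive and onto, and hence self-adjoint. We define
\[
|f|_{r,\eta}=|A_\eta^{(r+1)/3}f|_{-1,\eta}.
\]

\begin{lemma}\label{norms}
For $-1\le r\le s-1$, the domain of $A_\eta^{(r+1)/3}$ is $Z^r$, and for $\eta,\eta'\in\cU$,
\begin{equation}\label{lip}
C^{-1}\|f\|_{r,\partial}\le|f|_{r,\eta}\le C\|f\|_{r,\partial},\qquad |f|_{r,\eta'}\le(1+C\|\eta-\eta'\|_s)\,|f|_{r,\eta}.
\end{equation}
\end{lemma}

\begin{proof}
For $r=-1$ this holds because $L_\eta$ is uniformly coercive and $L_\eta^{-1}$ is Lipschitz in $\eta$. If the lemma holds for $r-3$, where $2\le r\le s-1$, then it holds for $r$. Indeed, $|f|_{r,\eta}=|A_\eta f|_{r-3,\eta}$, and $A_\eta:Z^r\to Z^{r-3}$ is a Lipschitz family of isomorphisms. In particular the lemma holds for $r=2$. The Heinz inequality gives it for $-1<r<2$: compare $A_\eta$ with $(1-\Delta^\Ga)^{3/2}$, in both directions, for the first assertion in \eqref{lip}, and with $A_{\eta'}$ for the second. All larger $r$ are now reached in steps of three.
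\end{proof}

Put $\ve=\kappa^{-1/2}$ and give $X^s$ the Hilbert norms
\[
|z|_\eta^2=\ve^2|b|_{s-1,\eta}^2+|c|_{s-5/2,\eta}^2 .
\]
For fixed $\eta$, the substitution $\xi=\ve A_\eta^{1/2}b+ic$ turns the linear system $\dot b=\kappa c$, $\dot c=-A_\eta b$ into $\dot\xi=-i\sqrt{\kappa A_\eta}\,\xi$. Since $|z|_\eta=|\xi|_{s-5/2,\eta}$, this linear system generates a unitary group on $(X^s,|\cdot|_\eta)$.

\begin{proposition}\label{solve}
Suppose that $\|u_0\|_s+|z(0)|_{\id}+\ve\le M$. There are $T,\Lambda>0$ such that \eqref{new}--\eqref{data} has a solution on $[0,T]$ which satisfies, for every $t$,
\begin{equation}\label{est}
\|\eta(t)-\id\|_s\le\Lambda t,\qquad |z(t)|_{\id}+\ve\le e^{\Lambda t}\big(|z(0)|_{\id}+\ve\big).
\end{equation}
In case (B), $T$ and $\Lambda$ depend only on $\Om$, $s$ and $M$. In case (G) they also depend on $\kappa$.
\end{proposition}

\begin{proof}
The constants $C$ below have the dependence stated for $\Lambda$.

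\emph{Step 1: the lower order terms.} Let $\eta\in\cU$, and suppose that $E=|z|_\eta$ satisfies $E+\ve\le2M$. Then $\|U\|_s+\|q\|_{s-1/2}\le C$ and $\ve\|b\|_{s-1,\partial}\le CE$. Hence
\[
\|R\|_{s-2,\partial}\le CE(E+\ve)+C\ve^{-1}E\,\|\nabla^\Ga\cA_0\|_{s-2,\partial}\le CE,
\]
because $\nabla^\Ga\cA_0=0$ in case (B), while $C$ may depend on $\ve$ in case (G). Next,
\[
\ve\|S\|_{s-1,\partial}\le C\ve\big(1+\|W\|_{s-3/2}\big)\le C\ve\big(1+\|b\|_{s-1,\partial}+\|R\|_{s-2,\partial}\big)\le C(E+\ve).
\]
The term $\chi\kappa\cK_\eta U$ is absent in case (B) and bounded by $C$ in $Z^{s-1}$ in case (G). Altogether,
\begin{equation}\label{forcing}
\|U\|_s\le C,\qquad |F|_\eta\le C(E+\ve).
\end{equation}

\emph{Step 2: approximate solutions.} Fix $\tau>0$ and let $t_n=n\tau$. Given the values $(\eta_n,z_n)$ at $t_n$, solve on $[t_n,t_{n+1}]$ the system with frozen coefficients
\[
\dot\eta=U(\eta_n,z_n),\qquad \dot z=(\kappa c,-A_{\eta_n}b)+F(\eta_n,z_n).
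\]
Write $E(t)=|z(t)|_{\eta(t)}$ and $\theta=t-t_n$. By unitarity and Duhamel's formula,
\[
|z(t)|_{\eta_n}\le E(t_n)+\theta\,|F(\eta_n,z_n)|_{\eta_n}.
\]
With \eqref{lip} and \eqref{forcing}, this gives
\[
E(t)+\ve\le(1+C\theta)^2\big(E(t_n)+\ve\big).
\]
By induction, $\|\eta(t)-\id\|_s\le Ct$ and $E(t)+\ve\le e^{2Ct}(E(0)+\ve)$ on $[0,T]$, provided that $e^{2CT}\le2$ and $CT$ is less than half the radius of $\cU$. These two conditions preserve the hypotheses of step 1, and they do not involve $\tau$. Applying \eqref{lip} once more to pass from $|\cdot|_{\eta(t)}$ to $|\cdot|_{\id}$, we see that the approximate solutions satisfy \eqref{est}.

\emph{Step 3: the limit $\tau\to0$.} For fixed $\kappa$, the approximate solutions are bounded in $H^s\times X^s$ and uniformly Lipschitz in time with values in $H^s\times X^{s-3/2}$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C^0([0,T],H^\si\times X^\si)$. The right side of \eqref{new} is continuous from $H^\si\times X^\si$ to $H^\si\times X^{\si-3/2}$, so we may pass to the limit in the integrated equations. The bounds \eqref{est} persist by weak lower semicontinuity.
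\end{proof}

\section{Proof of theorem \ref{main}: existence and uniqueness}\label{exist}

\subsection{Existence}
We work in case (G). Propositions \ref{solve} and \ref{consistent} give a solution of \eqref{free}. The curve $z$ is weakly continuous in $X^s$, and $\limsup_{t\to0}|z(t)|_{\id}\le|z(0)|_{\id}$ by \eqref{est}. Hence $z(t)\to z(0)$ strongly in $X^s$ as $t\to0$. Then $q(t)\to q(0)$ in $H^{s-1/2}(\Om)/\RR$, and \eqref{curv} shows that $\cA(\eta(t))\to\cA_0$ in $Z^{s-1}$. By proposition \ref{decomp}, on a short interval $[0,T_\kappa)$ we have $\eta(t)\in\ccE^s_\mu$, with $f(t)$ as small as we wish in $H^{s+5/2}$.

\subsection{Uniqueness}
The next proposition completes the proof of part 1).

\begin{proposition}\label{unique}
Let $(\bar\eta,\bar p)$ be a solution of \eqref{free} with $\bar\eta(t)\in\cU$. Suppose that $\bar\eta=(\id+\nabla f)\circ\beta$ with $\beta(t)\in\cD^s_\mu$ and $\sup_t\|f(t)\|_{s+5/2}$ small. Then every solution $(\eta,p)$ with the same initial data agrees with $(\bar\eta,\bar p)$ on their common interval of existence.
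\end{proposition}

\begin{proof}
By \eqref{class} and interpolation, both flows are $C^1$ in time with values in $C^2(\overline\Om)$. It suffices to show that if they agree, together with their velocities, at a time $t_0$, then they agree for a short time afterwards. Let $\Om_t$, $\bar\Om_t$ be the two domains and $\Ga_t$, $\bar\Ga_t$ their boundaries. For $t$ near $t_0$ we have $\eta(t)\in\cU$, and $\Ga_t$ is a $C^1$-small normal graph over $\bar\Ga_t$. Fix $\alpha$ with $\frac12<\alpha<\min(1,s-3)$. All bounds below are uniform in $t$.

\emph{Step 1: the relative energy.} Extend the barred solution to $\RR^3$ by
\[
\tilde\eta=\id+\Ext(\bar\eta-\id),\qquad v=\partial_t\tilde\eta\circ\tilde\eta^{-1},\qquad \tilde p=\Ext(\bar p\circ\bar\eta)\circ\tilde\eta^{-1}.
\]
Then $v\in H^s\subset C^2$, $\tilde p\in C^{1,\alpha}$, and
\[
\cR=\partial_tv+v\cdot\nabla v+\nabla\tilde p=\partial_t^2\tilde\eta\circ\tilde\eta^{-1}+\nabla\tilde p\in C^{\alpha}.
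\]
Let $\rho$ be the signed distance to $\bar\Ga_t$, positive outside, and let $\bar n=\nabla\rho$. Since $\nabla f\in H^{s+3/2}\subset C^{3,\alpha}$, the function $\rho$ is $C^{3,\alpha}$ in a tubular neighborhood of fixed width. Put $w=u-v$, $g=\rho|_{\Ga_t}$ and
\[
e^2=\int_{\Om_t}|w|^2+\int_{\Ga_t}\big(\kappa|\nabla g|^2+g^2\big).
\]
When applied to $g$, the symbols $\nabla$ and $\Delta$ refer to $\Ga_t$.

Both $\cR$ and $\dive v$ vanish in $\bar\Om_t$, so $|\cR|^2+|\dive w|\le C\rho_+$ in $\Om_t$. Also $\int_{\Om_t}\rho_+\le C\int_{\Ga_t}g^2$. Hence $\cR$ and $\dive w$ are $O(e)$ in $L^2(\Om_t)$, and $\dive w$ is $O(e^2)$ in $L^1(\Om_t)$. If $N$ is the outer normal of $\Ga_t$, the divergence theorem then gives
\begin{equation}\label{trace}
\|w\cdot N\|_{H^{-1/2}(\Ga_t)}\le Ce .
\end{equation}
With $D_t=\partial_t+u\cdot\nabla$, we have $D_tw+w\cdot\nabla v+\nabla(p-\tilde p)=-\cR$. As $p-\tilde p$ is bounded,
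\begin{equation}\label{kin}
\frac12\frac d{dt}\int_{\Om_t}|w|^2=-\int_{\Ga_t}(p-\tilde p)\,w\cdot N+O(e^2).
\end{equation}

\emph{Step 2: two identities on $\Ga_t$.} The tangential part of $\bar n$ is $\nabla g$. So $|\bar n-N|\le C|\nabla g|$ and $1-\bar n\cdot N=O(|\nabla g|^2)$. Since $D^2\rho\,\bar n=0$,
\[
\Delta g=\Delta\rho-D^2\rho(N,N)-\cA\,\bar n\cdot N=\Delta\rho-\cA+O(|\nabla g|^2).
\]
The function $\kappa\Delta\rho-\tilde p$ is $C^{1,\alpha}$ and vanishes on $\bar\Ga_t$. Integrating its derivative along normal segments, we can write it as $a_1\rho$ with $a_1\in C^\alpha$. Likewise
\[
\partial_t\rho+v\cdot\bar n=\big(v(x)-v(x-\rho\bar n)\big)\cdot\bar n
\]
is $C^2$ and vanishes on $\bar\Ga_t$, so it equals $a_2\rho$ with $a_2\in C^1$. Therefore, on $\Ga_t$,
\begin{equation}\label{two}
p-\tilde p=-\kappa\Delta g+a_1g+O(|\nabla g|^2),\qquad D_tg=w\cdot\bar n+a_2g .
\end{equation}

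\emph{Step 3: the estimate.} Multiplication by a $C^\alpha$ function is bounded on $H^{1/2}(\Ga_t)$, because $\alpha>\frac12$. So \eqref{trace} shows that $\int_{\Ga_t}(a_1g)\,w\cdot N$ and $\int_{\Ga_t}g\,w\cdot N$ are $O(e^2)$. We also know that $w$ and the time derivative of the metric of $\Ga_t$, in Lagrangian coordinates, are bounded. Thus \eqref{kin} and \eqref{two} give
\begin{align*}
\frac12\frac d{dt}\int_{\Om_t}|w|^2&=\kappa\int_{\Ga_t}\Delta g\;w\cdot N+O(e^2),\\
\frac12\frac d{dt}\int_{\Ga_t}\big(\kappa|\nabla g|^2+g^2\big)&=-\kappa\int_{\Ga_t}\Delta g\;w\cdot\bar n+O(e^2).
\end{align*}
Adding these, we obtain
\[
\frac d{dt}e^2\le Ce^2+C\|w\|_{L^\infty}\|\Delta g\|_{L^2}\|\nabla g\|_{L^2}.
\]
Now $w\circ\eta$ is bounded in $H^3(\Om)$, and $g\circ\eta=\rho\circ\eta$ is bounded in $H^3(\Ga)$. By interpolation,
\begin{align*}
\|w\|_{L^\infty}&\le C\|w\circ\eta\|_0^{1/2}\|w\circ\eta\|_3^{1/2}\le Ce^{1/2},\\
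\|\Delta g\|_{L^2}&\le C\|g\circ\eta\|_{1,\partial}^{1/2}\|g\circ\eta\|_{3,\partial}^{1/2}\le Ce^{1/2}.
\end{align*}
Hence $\frac d{dt}e^2\le Ce^2$, and $e(t_0)=0$ forces $e=0$. The two domains and the two velocity fields coincide, and therefore so do the flows and the pressures.
\end{proof}

\section{Proof of theorem \ref{main}: convergence}\label{conv}

By Aleksandrov's theorem \cite{Ale}, a compact connected embedded surface of constant mean curvature in $\RR^3$ is a sphere. The boundary of a cavity would have curvature of the opposite sign to the outer boundary, so $\Om$ is a ball. We center it at the origin. Put
\[
\delta_\kappa=\|u_{0\kappa}-\vartheta_0\|_s+\ve,\qquad m_\kappa=\frac1{|\Om|}\int_\Om u_{0\kappa},\qquad u_0=u_{0\kappa}-m_\kappa,
\]
and take $\kappa$ so large that $\delta_\kappa\le1$. Since $\int_\Om\vartheta_0=0$, we have $|m_\kappa|+\|u_0-\vartheta_0\|_s\le C\delta_\kappa$. The substitution $\eta_\kappa=\eta+tm_\kappa$ takes solutions with initial velocity $u_0$ to solutions with initial velocity $u_{0\kappa}$, and conversely. It is therefore enough to treat $u_0$, which falls under case (B).

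As $\cA_0$ is constant, $b(0)=-q_{\id}(u_0,u_0)$ is bounded in $Z^{s-1}$. As $\vartheta_0\cdot\nu=0$, we have $c(0)=L_{\id}((u_0-\vartheta_0)\cdot\nu)$. Thus $|z(0)|_{\id}\le C\delta_\kappa$. Propositions \ref{solve} and \ref{consistent} give a solution $\eta$ on an interval $[0,T_0]$, where $T_0$ depends only on $\Om$, $s$ and $\|\vartheta_0\|_s$. On this interval,
\begin{equation}\label{small}
\ve\|b\|_{s-1,\partial}+\|c\|_{s-5/2,\partial}\le C\delta_\kappa .
\end{equation}
By \eqref{curv}, $\|\cA(\eta)-\cA_0\|_{Z^{s-1}}\le C\ve$. Decrease $T_0$, independently of $\kappa$, so that $\Lambda T_0$ is small. Then for large $\kappa$, proposition \ref{decomp} applies on all of $[0,T_0]$, both to $\eta$ and to $\eta+tm_\kappa$, and proposition \ref{unique} applies to $\eta$. The maximal solution is therefore $\eta_\kappa=\eta+tm_\kappa$ on $[0,T_0)$, it lies in $\ccE^s_\mu$ there, and $T_\kappa\ge T_0$.

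Now consider $\zeta$. Formula \eqref{Weber} gives $P(D\zeta^T\dot\zeta)=\vartheta_0$, and $\dive_\zeta\dot\zeta=0$. Since $\zeta(t)$ preserves the sphere, $\cA(\zeta)$ is constant and $\dot\zeta\cdot n_\zeta=0$, so $\cB_\zeta\dot\zeta=0$. As long as $\zeta(t)\in\cU$, we thus have
\[
\dot\zeta=\cT_\zeta^{-1}(\vartheta_0,0,0),\qquad \dot\eta=\cT_\eta^{-1}(Pu_0,0,c).
\]
The first equation gives $\|\dot\zeta\|_s\le C\|\vartheta_0\|_s$. So, after decreasing $T_0$ once more, $\zeta$ stays in $\cU$ on $[0,T]$ whenever $T<T_0$. The map $\eta\mapsto\cT_\eta^{-1}$ is bounded and Lipschitz with values in the operators from $Y^s$ to $H^s$. Subtracting the two equations and using \eqref{small}, we get
\[
\|\dot\eta-\dot\zeta\|_s\le C\big(\|\eta-\zeta\|_s+\delta_\kappa\big)\quad\text{on }[0,T].
\]
Gronwall's inequality and the bound $|m_\kappa|\le C\delta_\kappa$ give \eqref{rate}. This proves theorem \ref{main}. \qed

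\begin{thebibliography}{99}

\bibitem{Ale} Aleksandrov, A. D. \emph{Uniqueness theorems for surfaces in the large. V.} Amer. Math. Soc. Transl. (2) 21 (1962), 412--416.

\bibitem{BG} Beyer, K.; G\"unther, M. \emph{On the Cauchy problem for a capillary drop. I. Irrotational motion.} Math. Methods Appl. Sci. 21 (1998), 1149--1183.

\bibitem{Br} Brenier, Y. \emph{Polar factorization and monotone rearrangement of vector-valued functions.} Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{Con} Constantin, P. \emph{An Eulerian-Lagrangian approach for incompressible fluids: local theory.} J. Amer. Math. Soc. 14 (2001), 263--278.

\bibitem{CS} Coutand, D.; Shkoller, S. \emph{Well-posedness of the free-surface incompressible Euler equations with or without surface tension.} J. Amer. Math. Soc. 20 (2007), 829--930.

\bibitem{DE2} Disconzi, M. M.; Ebin, D. G. \emph{On the limit of large surface tension for a fluid motion with free boundary.} Comm. Partial Differential Equations 39 (2014), 740--779.

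\bibitem{DE} Disconzi, M. M.; Ebin, D. G. \emph{The free boundary Euler equations with large surface tension.} J. Differential Equations 261 (2016), 821--889. arXiv:1506.02094.

\bibitem{E77} Ebin, D. G. \emph{The motion of slightly compressible fluids viewed as a motion with strong constraining force.} Ann. of Math. 105 (1977), 141--200.

\bibitem{E87} Ebin, D. G. \emph{The equations of motion of a perfect fluid with free boundary are not well posed.} Comm. Partial Differential Equations 12 (1987), 1175--1201.

\bibitem{EM} Ebin, D. G.; Marsden, J. \emph{Groups of diffeomorphisms and the motion of an incompressible fluid.} Ann. of Math. 92 (1970), 102--163.

\bibitem{FH} Fischer, J.; Hensel, S. \emph{Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension.} Arch. Ration. Mech. Anal. 236 (2020), 967--1087. arXiv:1901.05433.

\bibitem{Hz} Heinz, E. \emph{Beitr\"age zur St\"orungstheorie der Spektralzerlegung.} Math. Ann. 123 (1951), 415--438.

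\bibitem{IKT} Inci, H.; Kappeler, T.; Topalov, P. \emph{On the regularity of the composition of diffeomorphisms.} Mem. Amer. Math. Soc. 226 (2013), no. 1062.

\bibitem{K52} Kato, T. \emph{Notes on some inequalities for linear operators.} Math. Ann. 125 (1952), 208--212.

\bibitem{K70} Kato, T. \emph{Linear evolution equations of ``hyperbolic'' type.} J. Fac. Sci. Univ. Tokyo Sect. I 17 (1970), 241--258.

\bibitem{Lin} Lindblad, H. \emph{Well-posedness for the motion of an incompressible liquid with free surface boundary.} Ann. of Math. 162 (2005), 109--194.

\bibitem{PR} Pooley, B. C.; Robinson, J. C. \emph{An Eulerian-Lagrangian form for the Euler equations in Sobolev spaces.} J. Math. Fluid Mech. 18 (2016), 783--794. arXiv:1403.7071.

\bibitem{Sch} Schweizer, B. \emph{On the three-dimensional Euler equations with a free boundary subject to surface tension.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 753--781.

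\bibitem{SZ1} Shatah, J.; Zeng, C. \emph{Geometry and a priori estimates for free boundary problems of the Euler's equation.} Comm. Pure Appl. Math. 61 (2008), 698--744. arXiv:math/0608428.

\bibitem{SZ2} Shatah, J.; Zeng, C. \emph{Local well-posedness for fluid interface problems.} Arch. Ration. Mech. Anal. 199 (2011), 653--705.

\bibitem{Tay} Taylor, M. E. \emph{Partial Differential Equations I and III.} Applied Mathematical Sciences 115 and 117, Springer.

\end{thebibliography}
\end{document}
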